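# Weakly stable distributions and Lévy processes without positive jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of describing all weakly stable distributions. We prove that every symmetric weakly stable distribution with finite variance is given, through an explicit power series, by the Laplace exponent of a Lévy process without positive jumps. Its characteristic function is entire of order $q\in[1,2]$, and $q=2$ only in the Gaussian case. The Gaussian, two-point and Kingman distributions correspond exactly to the processes without jumps. Conversely, every finite jump measure occurs up to a constant factor, and for each $q\in[1,2)$ there is an infinite-dimensional family of weakly stable distributions in every dimension. We also construct weakly stable distributions with arbitrarily heavy tails, for which Urbanik's limit axiom fails.

**Keywords:** generalized convolution; Kingman convolution; Lévy process; maximum principle; weakly stable distribution

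## 1. Introduction

Kingman [10] showed that the rule for adding the lengths of independent rotationally invariant vectors still makes sense in fractional dimensions. Urbanik [16] built the axiomatic theory of generalized convolutions on this example. A main source of such convolutions is weak stability, studied by Kucharczak and Urbanik [12] and by Misiewicz, Oleszkiewicz and Urbanik [13]. The basic problem, formulated in [13], is to describe all weakly stable distributions. It is solved there for distributions with an atom. Later work developed limit theorems [6], a Lévy–Khintchine formula [7], and Lévy processes and stochastic integrals [3] for the associated convolutions.

This theory rests on few examples. The symmetric ones with finite variance listed in [3,7] are the Gaussian, the two-point and Kingman's distributions. One further one-parameter family can be read off from the literature. The Mittag-Leffler function $E_\gamma(-t^2)$, $1\le\gamma\le2$, is a characteristic function by [11]. It has a positive product formula, which is implicit in an identity of Hara and Hino [5] and is developed in [19].

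In this paper, we find the general form of a symmetric weakly stable distribution with finite variance. Its characteristic function must be
$$
\sum_{n=0}^\infty\frac{(-1)^nt^{2n}}{\psi(1)\cdots\psi(n)},
$$
where $\psi$ is the Laplace exponent of a possibly killed Lévy process without positive jumps. The classical examples are precisely those with no jumps and no killing. Our main result is that the jumps are far from rigid: every finite jump measure, multiplied by a small constant, comes from a weakly stable distribution on $[-1,1]$. The simplest new example has the density $\frac m2(1-|x|)^{m-1}$, $0<m<1$. A second construction gives infinite-dimensional families for all orders of growth strictly between the bounded and the Gaussian case.

We also treat the opposite extreme. The Lévy–Khintchine formula in [3, Theorem 3.10] assumes a finite moment of some positive order. We have found no example in the literature without such a moment. We show that there are many.

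The series above were introduced by Patie [14]. Konstantopoulos, Patie and Sarkar [11] proved that they are characteristic functions when $\psi\ge0$ on $[1/2,\infty)$. Moments of generalized convolutions were studied by Urbanik; see [17]. The idea of deriving a product formula from a maximum principle for $L_xu=L_yu$ comes from the theory of Sturm–Liouville operators [4,15,18]. Our operators are nonlocal, and their jump terms enter this equation with both signs.

Section 2 reduces weak stability to a moment problem. Section 3 contains the representation theorem. The two converse constructions are given in Sections 4 and 5, and Section 6 deals with distributions without moments.

We write $\widehat\mu$ for the characteristic function of $\mu$, and $T_a\mu$ for its image under multiplication by $a$. The law of the product of independent variables with laws $\mu$ and $\lambda$ is $\mu\circ\lambda$. The set of probability measures on $[0,\infty)$ is $\mathcal P_+$, and $(a)_n=a(a+1)\cdots(a+n-1)$.

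## 2. Weak stability and moments

### 2.1. Weak generalized convolutions

**Definition 2.1.** A symmetric probability measure $\mu$ on $\mathbb R^d$ is *weakly stable* if for all $a,b\ge0$ there is $\rho\in\mathcal P_+$ such that
$$
\widehat\mu(at)\,\widehat\mu(bt)=\int_0^\infty\widehat\mu(ct)\,\rho(dc),\qquad t\in\mathbb R^d. \tag{2.1}
$$

By [13], the scale mixtures of such a $\mu\ne\delta_0$ are closed under convolution. The relation $(\mu\circ\lambda_1)*(\mu\circ\lambda_2)=\mu\circ(\lambda_1\otimes_\mu\lambda_2)$ then defines a unique operation $\otimes_\mu$ on $\mathcal P_+$. It satisfies Urbanik's axioms (i)–(iv); see [3, Lemma 2.6]. His remaining axiom (v) requires that $T_{c_n}\delta_1^{\otimes_\mu n}$ converge, for suitable $c_n>0$, to a measure other than $\delta_0$.

Formula (2.1) shows that if $\varphi$ is the characteristic function of a weakly stable law on $\mathbb R$, and $\varphi(|t|)$ is a characteristic function on $\mathbb R^d$, then the latter law is weakly stable too.

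### 2.2. A moment criterion

For positive numbers $\psi(1),\psi(2),\dots$ put $W(0)=1$, $W(n)=\psi(1)\cdots\psi(n)$ and
$$
\Omega_\psi(t)=\sum_{n=0}^\infty\frac{(-1)^nt^{2n}}{W(n)},\qquad
P_n(a,b)=\sum_{i=0}^n\frac{W(n)}{W(i)W(n-i)}\,a^ib^{n-i}.
$$
Let $X,X'$ be independent with a symmetric law $\mu\neq\delta_0$ on $\mathbb R$, and suppose that all $M_n=\mathbf EX^{2n}$ are finite. Define $\psi$ by
$$
\psi(n)=2n(2n-1)M_{n-1}/M_n,\qquad\text{so that}\quad W(n)=(2n)!/M_n. \tag{2.2}
$$
The binomial formula gives
$$
\mathbf E\big(\sqrt a\,X+\sqrt b\,X'\big)^{2n}=M_nP_n(a,b). \tag{2.3}
$$
For a polynomial $f(c)=\sum f_nc^n$, let $U_f(a,b)=\sum f_nP_n(a,b)$.

**Lemma 2.2.** *Suppose that $\Omega_\psi$ is entire and equals $\widehat\mu$. The following are equivalent:*

1. *$\mu$ is weakly stable;*
2. *$U_f\ge0$ on $[0,\infty)^2$ for every polynomial $f$ that is strictly positive on $[0,\infty)$;*
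3. *the Hankel matrices $[P_{i+j}(a,b)]_{i,j\ge0}$ and $[P_{i+j+1}(a,b)]_{i,j\ge0}$ are positive semidefinite for all $a,b\ge0$.*

**Proof.** By Stieltjes' theorem, each of (2) and (3) says that $P_n(a,b)=\mathbf E\Theta^n$ for some variable $\Theta=\Theta_{a,b}\ge0$. Take $\Theta$ independent of $X$. By (2.3), this equality holds exactly when $\sqrt\Theta X$ and $\sqrt aX+\sqrt bX'$ have the same moments. The latter variable has an entire characteristic function, so its moments determine its law. ∎

We shall verify (2) as follows. Let $\mathcal D$ be the linear map on polynomials given by $\mathcal D1=0$ and $\mathcal Da^n=\psi(n)a^{n-1}$. For $n\ge1$ we have $\mathcal D_aP_n=\psi(n)P_{n-1}=\mathcal D_bP_n$. Hence
$$
\mathcal D_aU_f=\mathcal D_bU_f,\qquad U_f(a,b)=U_f(b,a),\qquad U_f(a,0)=f(a). \tag{2.4}
$$
Suppose that (2) fails for some $f$. Fix $\gamma>0$ and put $u(x,y)=U_f(x^\gamma,y^\gamma)$. Minimizing $x+y$ over the closed set $\{u\le0\}$, we find a *first zero* $(x_0,y_0)$:
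$$
0<y_0\le x_0,\qquad u(x_0,y_0)=0,\qquad u(x,y)>0\ \text{ if }x,y\ge0,\ x+y<x_0+y_0. \tag{2.5}
$$
It therefore suffices to show that no first zero exists.

The next lemma is essentially contained in [11] for $d=1$. We use the following fact from [1]: if $\phi\ne0$ is a Bernstein function, then $n!/(\phi(1)\cdots\phi(n))$ is the moment sequence of a positive random variable.

**Lemma 2.3.** *Let $\theta\le1-d/2$. Let $\psi''$ be completely monotone and nonzero on $(\min(\theta,0),\infty)$. Assume that either*

- *$\theta>0$ and $\psi(\theta)=0\ge\psi(0+)$, or*
- *$\theta<0$, $\psi$ is continuous on $[\theta,\infty)$, and $\psi(\theta)\le0=\psi(0)$.*

*Then $\psi(n)>0$ for $n\ge1$, $\Omega_\psi$ is entire, and $\Omega_\psi(|t|)$ is a characteristic function on $\mathbb R^d$.*

**Proof.** Put $\phi(z)=\psi(z)/(z-\theta)$ for $z>0$. Then $\phi(0+)\ge0$. By Taylor's formula,
$$
\phi'(z)=\int_0^1v\,\psi''\big(\theta+v(z-\theta)\big)\,dv-\frac{\psi(\theta)}{(z-\theta)^2},
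$$
which is completely monotone and nonzero. So $\phi$ is a Bernstein function and $\psi(n)\ge(n-\theta)\phi(1)>0$. In particular, $\Omega_\psi$ is entire.

Take three independent variables: $I$ with moments $n!/(\phi(1)\cdots\phi(n))$, a beta (or constant) variable $B$ with moments $(d/2)_n/(1-\theta)_n$, and $\mathbf U$ uniform on the unit sphere. The characteristic function of $2\sqrt{IB}\,\mathbf U$ is
$$
\sum_n\frac{(-1)^n|t|^{2n}\,\mathbf EI^n\,\mathbf EB^n}{n!\,(d/2)_n}=\Omega_\psi(|t|).\qquad∎
$$

### Examples

**Example 2.1.** The Gaussian distributions correspond to $\psi(n)=\beta n$, $\beta>0$.

**Example 2.2.** Kingman's distribution has density proportional to $(1-x^2)_+^{s-1/2}$, $s>-\frac12$. It corresponds to $\psi(n)=4n(n+s)$. The value $s=-\frac12$ gives $\frac12(\delta_{-1}+\delta_1)$.

## 3. Representation of weakly stable distributions with finite variance

**Theorem 3.1.** *Let $\mu\ne\delta_0$ be a symmetric weakly stable distribution on $\mathbb R$ with finite variance. There are a unique $\beta>0$ and a unique finite measure $\nu$ on $[0,1]$ such that $\widehat\mu=\Omega_\psi$, where*
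$$
\psi(z)=\beta z+\int_{[0,1]}\frac{r^z-1+z(1-r)}{(1-r)^2}\,\nu(dr),\qquad z>0. \tag{3.1}
$$
*At $r=1$ the integrand is understood as $z(z-1)/2$.*

Formula (3.1) is the Laplace exponent of a Lévy process with Gaussian variance $\nu(\{1\})$ and killing rate $\nu(\{0\})$. Its jumps $\log r$, $0<r<1$, have intensity $(1-r)^{-2}\nu(dr)$.

**Proof.** We first recall why all moments are finite; see also [7, Corollary 1]. For independent copies $X_i$ of $X$ we have $n^{-1/2}(X_1+\dots+X_n)\stackrel d=R_nX$, with $R_n\ge0$ independent of $X$ and $\mathbf ER_n^2=1$. Along a subsequence, $R_n$ converges in law to some $R$. By the central limit theorem, $RX$ is a nondegenerate Gaussian variable. Thus $0<\mathbf ER^{2n}\,\mathbf EX^{2n}<\infty$ for all $n$.

Define $\psi(n)$ by (2.2), and put $\psi(0)=0$ and $\beta=\psi(1)$. By (2.3), for each $b>0$ there is $\rho_b\in\mathcal P_+$ with
$$
\int r^n\rho_b(dr)=P_n(1,b)=1+b\,\psi(n)/\beta+O(b^2),\qquad b\to0.
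$$
Hence the positive measures $\nu_b(dr)=\beta b^{-1}(1-r)^2\rho_b(dr)$ satisfy
$$
\lim_{b\to0}\int r^n\nu_b(dr)=\psi(n+2)-2\psi(n+1)+\psi(n),\qquad n\ge0. \tag{3.2}
$$
Their moments of each order stay bounded. So some sequence of them converges weakly to a finite measure $\nu$ on $[0,\infty)$ whose moments are given by (3.2). Summing twice, we get
$$
\psi(n)=\beta n+\int\sum_{i=0}^{n-2}(n-1-i)\,r^i\,\nu(dr). \tag{3.3}
$$
The sum equals the integrand of (3.1) at $z=n$.

If $\nu$ charged $(1,\infty)$, then $\psi(n)$ would grow exponentially. However, $M_n\ge M_1M_{n-1}$, so (2.2) gives
$$
\psi(n)\le4n^2/M_1. \tag{3.4}
$$
Thus $\nu$ is carried by $[0,1]$, and it is determined by its moments. Finally, $\psi(n)\ge\beta n$, so the Taylor series $\Omega_\psi$ of $\widehat\mu$ converges everywhere and equals $\widehat\mu$. ∎

**Theorem 3.2.** *Let $\mu$ and $\nu$ be as in Theorem 3.1.*

1. *The function $\widehat\mu$ is entire of some order $q\in[1,2]$, and $\max\operatorname{supp}(\delta_1\otimes_\mu\delta_1)=2^{1/q}$. We have $q=2$ if and only if $\mu$ is Gaussian.*
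2. *The support of $\mu$ is bounded if and only if $\nu(\{1\})>0$. In that case its maximum is $(8/\nu(\{1\}))^{1/2}$.*
3. *The moments satisfy*
$$
\frac1{\mathbf EX^2}+\frac{5\,\mathbf EX^4}{\mathbf EX^6}\le\frac{6\,\mathbf EX^2}{\mathbf EX^4}.
$$
*Equality holds if and only if $\nu([0,1))=0$. This happens exactly when $\mu$ is, up to scale, one of the distributions in Examples 2.1 and 2.2.*

**Proof.** (1) By (3.3), $\psi(n)$ increases. So $W$ is log-convex, and the largest term of $P_{2n}(1,1)$ is the middle one:
$$
\frac{W(2n)}{W(n)^2}\le P_{2n}(1,1)\le(2n+1)\frac{W(2n)}{W(n)^2}.
$$
Let $\tau$ be the essential supremum of $\Theta_{1,1}$. Then $\tau\ge\mathbf E\Theta_{1,1}=2$, and the increasing sequence $w(n)=W(n)^{1/n}$ satisfies $w(2n)/w(n)\to\tau$. It follows that $\log w(n)/\log n\to\log_2\tau$, and (3.4) gives $\tau\le4$. By the formula for the order in terms of Taylor coefficients, $q=2/\log_2\tau\in[1,2]$. Since $\delta_1\otimes_\mu\delta_1$ is the law of $\sqrt{\Theta_{1,1}}$, the maximum of its support is $\sqrt\tau=2^{1/q}$.

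If $q=2$, then $\Theta_{1,1}=2$ almost surely. Thus $4=P_2(1,1)=2+\psi(2)/\psi(1)$, and $\nu([0,1])=\psi(2)-2\psi(1)=0$. So $\mu$ is Gaussian. The converse is clear.

(2) The ratio $M_n/M_{n-1}$ tends to $\operatorname{ess\,sup}X^2$. By (3.3) and dominated convergence, $\psi(n)/n^2\to\nu(\{1\})/2$. Now apply (2.2).

(3) By (3.2) and (2.2),
$$
\int(1-r)\,\nu(dr)=3\psi(2)-3\psi(1)-\psi(3)=\frac{36M_1}{M_2}-\frac6{M_1}-\frac{30M_2}{M_3}.
$$
This proves the inequality and the first description of equality. If $\nu=\sigma\delta_1$ with $\sigma>0$, then $\psi(n)=\frac\sigma2n(n+s)$ for some $s>-1$. The inequality $M_2\ge M_1^2$ reads $\psi(2)\le6\psi(1)$, that is, $s\ge-\frac12$. ∎

**Remark 3.3.** The case of $\mathbb R^d$ reduces to that of the line. Let $\mathbf X$ be symmetric and weakly stable with finite covariance $\Sigma\neq0$. As above, $R\mathbf X$ is Gaussian with covariance $\Sigma$. Hence $\mathbf E\langle t,\mathbf X\rangle^{2n}$ is a constant multiple of $\langle\Sigma t,t\rangle^n$. Applying Theorem 3.1 to the projections, we see that the characteristic function of $\mathbf X$ is $\Omega_\psi(\langle\Sigma t,t\rangle^{1/2})$, with $\psi$ of the form (3.1).

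**Remark 3.4.** The exponent $\psi$ describes the Brownian motion of the convolution $\otimes_\mu$. Choose $\lambda$ with $\mu\circ\lambda=N(0,2)$, so that $\int c^{2i}\lambda(dc)=W(i)/i!$. Let $Y$ be the $\otimes_\mu$-Lévy process generated by $\lambda$ in the sense of [3, Section 4]. Then
$$
\mathbf E_xY_t^{2n}=\int P_n(x^2,tc^2)\,\lambda(dc)=\sum_{i=0}^n\frac{W(n)}{W(n-i)}\,\frac{t^i}{i!}\,x^{2(n-i)}.
$$
So the generator of $Y$ maps $x^{2n}$ to $\psi(n)x^{2n-2}$. This is the moment formula of Bertoin and Yor [2] for self-similar Markov processes without positive jumps.

## 4. Weakly stable distributions with bounded support

We now turn to the converse. For $m>0$ and a finite measure $\Pi$ on $[0,1)$ with total mass $|\Pi|$, put
$$
\Psi(z)=z^2+(2m-1)z-\int(1-r^z)\,\Pi(dr),\qquad\psi(z)=\Psi(2z).
$$
The corresponding generator is a Bessel operator with added jumps:
$$
Lv(x)=v''(x)+\frac{2m}xv'(x)+\frac1{x^2}\int\big(v(rx)-v(x)\big)\,\Pi(dr).
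$$
Indeed, $L1=0$ and $Lx^{2n}=\psi(n)x^{2n-2}$.

**Proposition 4.1.** *Let $\Pi\ne0$. Suppose that a real number $\theta\ne0$ satisfies*
$$
\int r^\theta\,\Pi(dr)\le2(1-\theta-m), \tag{4.1}
$$
*and that $\Psi(\theta)=0$ if $\theta>0$, while $\Psi(\theta)\le0$ if $\theta<0$. Then for every integer $1\le d\le2-\theta$, the function $\Omega_\psi(|t|)$ is the characteristic function of a weakly stable distribution on $\mathbb R^d$.*

**Proof.** Put $p=1-\theta$, $p'=2m-p$ and $c=p-p'$. The right-hand side of (4.1) is $c$, so $c\ge0$ and $p\ge m>0$. For $\theta<0$, condition (4.1) also forces $\Pi(\{0\})=0$.

Lemma 2.3, applied with $\theta/2$, shows that $\Omega_\psi(|t|)$ is a characteristic function. It remains to exclude a first zero (2.5) of the polynomial $u(x,y)=U_f(x^2,y^2)$. By (2.4), $L_xu=L_yu$.

*Step 1: the variable $y$.* For every even polynomial $v$ and every $Y>0$,
$$
\int_0^Yy^pLv(y)\,dy=Y^pv'(Y)+p'Y^{p-1}v(Y)-Hv(Y)+\Psi(\theta)\int_0^Yy^{p-2}v(y)\,dy. \tag{4.2}
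$$
Here the last term is omitted when $\theta>0$, and
$$
Hv(Y)=Y^{p-1}\int\!\!\int_r^1v(rY/w)\,w^{\theta-1}\,dw\,\Pi(dr).
$$
It is enough to check (4.2) on monomials. For $v=y^z$ with $z\ge2$, the left-hand side is $Y^{z-\theta}\Psi(z)/(z-\theta)$. The first three terms on the right give
$$
Y^{z-\theta}\Big(z+p'-\int\frac{r^\theta-r^z}{z-\theta}\,\Pi(dr)\Big)=Y^{z-\theta}\,\frac{\Psi(z)-\Psi(\theta)}{z-\theta},
$$
and the last term supplies the rest. For $v=1$, the first three terms give $Y^{-\theta}\Psi(\theta)/\theta$. This vanishes if $\theta>0$ and cancels the last term if $\theta<0$.

Note that $Hv(Y)>0$ whenever $v>0$ on $[0,Y]$.

*Step 2: the variable $x$.* If $v\ge0$ on $[0,x]$, we may drop the term $v(rx)$ in $Lv$. Since $p+p'=2m$, this gives
$$
x^{p'}Lv(x)\ge\big(x^{p'}v'+p\,x^{p'-1}v\big)'+\big(p(1-p')-|\Pi|\big)x^{p'-2}v. \tag{4.3}
$$
A direct calculation shows that
$$
\Psi(\theta)-p(1-p')+|\Pi|=\int r^\theta\,\Pi(dr)-c. \tag{4.4}
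$$

*Step 3: integration over a triangle.* Let $(x_0,y_0)$ be a first zero, and put
$$
\Delta=\{(x,y):0<y<y_0,\ |x-x_0|<y_0-y\},\qquad V=x^{p'}y^pu.
$$
Let $\Gamma_\pm$ be the sides $x=x_0\pm(y_0-y)$, parametrized by $y\in(0,y_0)$. On $\Delta$ and on these sides we have $y\le x$ and $V\ge0$.

Integrating first in $y$ and using (4.2), we get
$$
\iint_\Delta x^{p'}y^pL_yu=\sum_\pm\int_{\Gamma_\pm}\Big(V_y-\frac{cV}y-x^{p'}H_yu\Big)dy+\Psi(\theta)\iint_\Delta\frac V{y^2}.
$$
Integrating first in $x$ and using (4.3), we get
$$
\iint_\Delta x^{p'}y^pL_xu\ge\sum_\pm\pm\int_{\Gamma_\pm}\Big(V_x+\frac{cV}x\Big)dy+\big(p(1-p')-|\Pi|\big)\iint_\Delta\frac V{x^2}.
$$
All these integrals converge absolutely. Near the base this follows from $p>0$, since the integral of $V/y^2$ occurs only when $p>1$. If $x_0=y_0$, the triangle reaches the origin, and convergence there follows from $p+p'>0$.

The two left-hand sides are equal. Subtract them, and use $\Psi(\theta)/y^2\le\Psi(\theta)/x^2$ together with (4.4). The result is
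$$
0\le\sum_\pm\int_{\Gamma_\pm}\Big[(V_y\mp V_x)-cV\Big(\frac1y\pm\frac1x\Big)-x^{p'}H_yu\Big]dy+\Big(\int r^\theta\,\Pi(dr)-c\Big)\iint_\Delta\frac V{x^2}.
$$
The expression $V_y\mp V_x$ is the derivative of $V$ along $\Gamma_\pm$. Its integral is zero, because $V$ vanishes at both ends of each side. All the other terms are nonpositive, by (4.1) and $y\le x$. Moreover, $H_yu>0$ on $\Gamma_-$ by (2.5). The right-hand side is therefore strictly negative, which is a contradiction. ∎

**Theorem 4.2.** *Let $0<m<1$, and let $\Pi$ be any measure on $[0,1)$ with total mass at most $m(1-m)$. Put*
$$
\psi(n)=4n^2+(4m-2)n-\int(1-r^{2n})\,\Pi(dr).
$$
*Then $\Omega_\psi$ is the characteristic function of a weakly stable distribution on $[-1,1]$. Different pairs $(m,\Pi)$ give distributions that are different, even up to scale.*

**Proof.** Assume first that $\Pi(\{0\})>0$. Then $\Psi(0+)<0$, while $\Psi(1-m)\ge m(1-m)-|\Pi|\ge0$. So $\Psi$ has a zero $\theta\in(0,1-m]$. In the notation of the preceding proof, $p\ge m$, and hence
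$$
p(1-p')=p(p+1-2m)\ge m(1-m)\ge|\Pi|.
$$
By (4.4), this is condition (4.1). Thus Proposition 4.1 applies with $d=1$. Since $\psi(n)\sim4n^2$, we have $M_n/M_{n-1}\to1$, and the distribution is carried by $[-1,1]$.

For general $\Pi$, apply this to $(1-\varepsilon)\Pi+\varepsilon m(1-m)\delta_0$ and let $\varepsilon\to0$. The moments converge, so the distributions converge to a law on $[-1,1]$ with characteristic function $\Omega_\psi$. Condition (2) of Lemma 2.2 passes to the limit.

A change of scale multiplies $\psi$ by a constant, and this constant is fixed by $\psi(n)\sim4n^2$. The growth of $\psi(n)-4n^2$ determines $m$. The differences $\psi(n+1)-\psi(n)$ then give all even moments of $(1-r^2)\Pi(dr)$, and these determine $\Pi$. ∎

**Remark 4.3.** The bound $m(1-m)$ has the right order as $m\to0$. The necessary condition $\psi(2)\le6\psi(1)$ reads $\int(1-r^2)(5-r^2)\,\Pi(dr)\le16m$. If $\Pi$ is carried by $[0,\frac12]$, it forces $|\Pi|\le16m/3$.

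### Examples

**Example 4.1.** Take $\Pi=m(1-m)\delta_0$. Then $\Psi(z)=(z+m)(z+m-1)$ and $M_n=(2n)!/(m+1)_{2n}$. Hence the distribution with density
$$
\tfrac m2(1-|x|)^{m-1},\qquad|x|<1,
$$
is weakly stable for every $0<m<1$.

**Example 4.2.** Let $d\ge3$, $m=d-\frac32$ and $\theta=2-d$. Take any nonzero $\Pi$ with $\int r^{2-d}\,\Pi(dr)\le1$. Then (4.1) holds, and $\Psi(\theta)\le-(d-2)^2+1\le0$. We obtain an infinite-dimensional family of rotationally invariant weakly stable distributions on the unit ball of $\mathbb R^d$. The case $d=2$ follows by projection.

## 5. Weakly stable distributions of intermediate order

The distributions of Section 4 have order $q=1$. By Theorem 3.2, only the Gaussian laws have order $2$. We now treat every order in between.

Fix $1<\gamma<2$ and put $j(h)=h^{-1-\gamma}/\Gamma(-\gamma)$ for $h>0$. Let $k\colon(0,1)\to[0,1]$ be any nonincreasing function with $\int_0^1k(r)j(1-r)\,dr<\infty$. Define
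$$
\chi(z)=\frac{\Gamma(z+1)}{\Gamma(z+1-\gamma)}-\int_0^1r^zk(r)j(1-r)\,dr,\qquad z\ge0.
$$
Note that $\chi(0)<0$ and that $\chi(z)\sim z^\gamma$ as $z\to\infty$.

**Theorem 5.1.** *Let $p>\gamma-1$ satisfy $\chi(p)>0$, and put $\psi(z)=\chi(p+\gamma z)-\chi(p)$. For every integer $1\le d\le2+2p/\gamma$, the function $\Omega_\psi(|t|)$ is the characteristic function of a weakly stable distribution on $\mathbb R^d$. The order of $\Omega_\psi$ is $2/\gamma$. For fixed $\gamma$ and $p$, the distribution determines $k$ almost everywhere.*

**Proof.** For functions $F$ vanishing on $(-\infty,0]$ and for $x>0$, put
$$
DF(x)=\int_0^\infty\big[F(x-h)-F(x)+hF'(x)\big]j(h)\,dh,
$$
$$
KF(x)=\int_0^xF(x-h)\,k(1-h/x)\,j(h)\,dh.
$$
The operator $D$ is the Riemann–Liouville derivative of order $\gamma$. Thus $Dx_+^z=\frac{\Gamma(z+1)}{\Gamma(z+1-\gamma)}x^{z-\gamma}$ for $z>0$, and $(D-K)x_+^z=\chi(z)x^{z-\gamma}$. Taking $x=1$ and differentiating in $z$, we find
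$$
\chi''(z)=\int_0^1r^z(\log r)^2\big(1-k(r)\big)j(1-r)\,dr.
$$
This function is completely monotone and nonzero. So Lemma 2.3 applies with $\theta=-p/\gamma$, and $\Omega_\psi(|t|)$ is a characteristic function. Its order is $2/\gamma$ because $\psi(n)\sim(\gamma n)^\gamma$. The differences of $\psi(n)$ determine the moments of $r^\gamma$ under $r^p(1-r^\gamma)k(r)j(1-r)\,dr$, and hence determine $k$.

It remains to exclude a first zero $(x_0,y_0)$ of $u(x,y)=U_f(x^\gamma,y^\gamma)$. Put $V=(xy)^pu$ on the open quadrant and $V=0$ elsewhere. The operator $A=D-K-\chi(p)x^{-\gamma}$ annihilates $x_+^p$ and maps $x_+^{p+\gamma n}$ to $\psi(n)x^{p+\gamma(n-1)}$. By (2.4), $A_yV-A_xV=0$.

Let $\xi=x_0+y_0$. We integrate this equation along the segment $(\xi-t,t)$, $0<t<y_0$. The function $V$ is a finite combination of products $x_+^zy_+^{z'}$ with $z,z'\ge p$. For such a product, the absolute values of the integrands in $D$ and $K$ have $h$-integrals of order $O(t^{p-\gamma})$. Since $p-\gamma>-1$, Fubini's theorem applies.

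For $h>0$ put $V_h(t)=V(\xi-h-t,t)$. This is nonnegative by (2.5), and it vanishes for $t\le0$.

*The operator $D$.* For fixed $h$, the term $h(V_y-V_x)$ integrates to $h\,[V(x_0,y_0)-V(\xi,0)]=0$. The remaining terms give
$$
\int_0^{y_0}\big[V_h(t-h)-V_h(t)\big]dt=-\int_{y_0-h}^{y_0}V_h(t)\,dt.
$$

*The operator $K$.* For fixed $h$, the contribution of $-K_yV+K_xV$ is
$$
-\int_0^{(y_0-h)_+}V_h(t)\,k\Big(1-\frac h{t+h}\Big)dt+\int_0^{y_0}V_h(t)\,k\Big(1-\frac h{\xi-t}\Big)dt,
$$
where the integrands are taken to be zero when $V_h(t)=0$.

Add the two contributions and consider the coefficient of $V_h(t)$. If $t\ge y_0-h$, it is $-1+k(1-h/(\xi-t))\le0$. If $t<y_0-h$, then $t+h<y_0\le x_0<\xi-t$, and the coefficient is nonpositive because $k$ is nonincreasing. So $D-K$ makes a nonpositive total contribution.

*The potential.* Its contribution is
$$
-\chi(p)\int_0^{y_0}V(\xi-t,t)\big(t^{-\gamma}-(\xi-t)^{-\gamma}\big)\,dt.
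$$
The integrand is nonnegative. It is positive for small $t$, since $u(\xi,0)=f(\xi^\gamma)>0$. Hence the integral of $A_yV-A_xV$ is strictly negative, which is a contradiction. ∎

For fixed $\gamma$ and $p$, the admissible functions $k$ form an infinite-dimensional convex set. Since $p$ may be taken arbitrarily large, we get such a family for every order $q\in(1,2)$ in every dimension.

**Example 5.1.** For $k=0$ and $p\geq1$ we obtain
$$
\psi(n)=\frac{\Gamma(p+\gamma n+1)}{\Gamma(p+\gamma n+1-\gamma)}-\frac{\Gamma(p+1)}{\Gamma(p+1-\gamma)}.
$$
This tends to the Gaussian exponent $n$ as $\gamma\to1$, and to Kingman's exponent $4n(n+p-\frac12)$ as $\gamma\to2$.

**Remark 5.2.** Theorem 3.1 and condition (3) of Lemma 2.2 together give a necessary and sufficient criterion for weak stability in the case of finite variance. This criterion consists of infinitely many inequalities. We do not have a closed-form description of all the pairs $(\beta,\nu)$ that satisfy it. Theorems 4.2 and 5.1 give sufficient conditions only.

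## 6. Weakly stable distributions without moments

Kendall's distribution $\mu_\alpha$, $0<\alpha\le1$, has the characteristic function $(1-|t|^\alpha)_+$. Certain two-term variants of this kernel are discussed in [8]. We show that every mixture of the $\mu_\alpha$ is weakly stable. The use of log-convexity to obtain a positive deconvolution goes back to Kaluza [9].

**Theorem 6.1.** *Let $f$ be a positive, continuously differentiable, log-convex probability density on $[0,\infty)$ with $f'(0)\ge-f(0)$. Let $F$ be its distribution function. Then $\varphi(t)=F(-\log|t|)$, with $\varphi(0)=1$, is the characteristic function of a weakly stable distribution.*

**Proof.** For $0<t<1$ and $u=-\log t$, we have $-\varphi'(t)=e^uf(u)$. This is nondecreasing in $u$, because $(\log f)'\ge-1$. Also $\varphi=0$ on $[1,\infty)$. So $\varphi$ is convex on $(0,\infty)$, and it is a characteristic function by Pólya's criterion.

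It suffices to prove (2.1) for $a=1$ and $b=e^{-B}$ with $B\ge0$. In the variable $u$, we need $\rho\in\mathcal P_+$ such that
$$
F(u)F(u+B)=\int F(u-v)\,\rho(dv). \tag{6.1}
$$
The left-hand side is a distribution function with density $fw$ on $[0,\infty)$, where
$$
w(u)=F(u+B)+F(u)\,\frac{f(u+B)}{f(u)}.
$$
By log-convexity, $w'\ge0$. For the same reason, $g(u,v)=f(u-v)/f(u)$ satisfies $\partial_ug\le0$ for $0\le v\le u$. Consider the Volterra equation
$$
\frac{f(0)}{f(u)}\,\varrho(u)=w'(u)-\int_0^u\partial_ug(u,v)\,\varrho(v)\,dv.
$$
Its forcing term and its kernel are continuous and nonnegative. The Neumann series therefore gives a continuous solution $\varrho\ge0$.

Integrating the equation yields $w(u)=w(0)+\int_0^ug(u,v)\varrho(v)\,dv$. This means that $fw=f*\rho$, where $\rho=w(0)\delta_0+\varrho(v)\,dv$. Both $f$ and $fw$ have integral one, so $\rho$ is a probability measure and (6.1) holds. ∎

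**Corollary 6.2.** *For every probability measure $\omega$ on $(0,1]$, the distribution $\mu=\int\mu_\alpha\,\omega(d\alpha)$ is weakly stable. Moreover:*

1. *If $\omega((0,\varepsilon])>0$ for all $\varepsilon>0$, then $\mu$ has no finite moment of positive order. In this case there are no $\lambda\in\mathcal P_+$ and $c_n>0$ such that $T_{c_n}\lambda^{\otimes_\mu n}$ converges to a probability measure other than $\delta_0$.*
2. *For every nondecreasing unbounded function $\ell\ge0$, one can choose $\omega$ so that $\int\ell(|x|)\,\mu(dx)=\infty$.*

**Proof.** Apply Theorem 6.1 to the log-convex density $f(u)=\int\alpha e^{-\alpha u}\,\omega(d\alpha)$.

(1) For $|t|\le1$ we have $1-\widehat\mu(t)\ge\omega((0,\varepsilon])\,|t|^\varepsilon$. A finite moment of order $p\in(0,2]$ would give $1-\widehat\mu(t)=O(|t|^p)$. Taking $\varepsilon<p$, we see that this is impossible.

Suppose that $T_{c_n}\lambda^{\otimes_\mu n}\to\eta\ne\delta_0$. Then $T_{c_n}(\mu\circ\lambda)^{*n}\to\mu\circ\eta$. This limit is symmetric and nondegenerate, so it is stable and has a finite moment of some order $p>0$. That moment equals $\int|x|^p\mu(dx)\int c^p\eta(dc)=\infty$, a contradiction.

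(2) As $\alpha\to0$, we have $\widehat\mu_\alpha(t)\to0$ for every $t\ne0$. Hence the mass of $\mu_\alpha$ on any bounded set tends to zero. Choose $\alpha_i$ with $\int\ell(|x|)\,\mu_{\alpha_i}(dx)\ge2^i$, and put $\omega=\sum_{i\ge1}2^{-i}\delta_{\alpha_i}$. ∎

**Example 6.1.** The uniform distribution $\omega$ gives
$$
\widehat\mu(t)=1-\frac{1-|t|}{\log(1/|t|)}\quad\text{for }0<|t|<1,\qquad\widehat\mu(t)=0\quad\text{for }|t|\ge1.
$$
The convolution $\otimes_\mu$ is regular and satisfies Urbanik's axioms (i)–(iv). Axiom (v) fails, even if $\delta_1$ is replaced by an arbitrary probability measure.
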